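\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Ur}{{\mathbb U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title[James trees and the Urysohn metric space]{James trees and embeddings of the Urysohn metric space: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Urysohn metric space, coarse embedding, uniform embedding, superreflexivity, finite tree property, discrete torus}
\subjclass[2020]{46B85, 46B20, 51F30, 54E35}

\begin{document}

\begin{abstract}
By a theorem of James, the unit ball of a superreflexive Banach space has no room for $\e$-trees of large depth. We show by counting that such trees appear in the convex hull of the image of a unit cube whenever a discrete torus of high dimension is mapped into a normed space with neighbouring points kept close and opposite points kept apart. This gives a short and finite proof of Pestov's theorem that the Urysohn metric space embeds into a superreflexive Banach space neither uniformly nor coarsely.
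\end{abstract}

\maketitle

\section{Introduction}

A theorem of James \cite{james} recognizes superreflexive Banach spaces, and among them all uniformly convex ones, by a forbidden finite configuration: a bounded binary tree of large depth in which every inner node is the midpoint of two well separated children. Here we use it to study embeddings of the universal Urysohn metric space $\Ur$ and of its integer-valued version $\Ur_\Z$.

A map $\phi$ from a metric space $X$ to a normed space $E$ is a \emph{uniform embedding} if it is injective and both $\phi$ and $\phi^{-1}\colon\phi(X)\to X$ are uniformly continuous. It is a \emph{coarse embedding} if
\begin{equation}\label{eq:coarse}
\rho_1(d(x,y))\leq\norm{\phi(x)-\phi(y)}\leq\rho_2(d(x,y)),\qquad x,y\in X,
\end{equation}
for some non-decreasing unbounded functions $\rho_1,\rho_2\colon[0,\infty)\to[0,\infty)$.

For Hilbert space targets, the first obstructions were found by Enflo \cite{enflo69} in the uniform case and by Dranishnikov, Gong, Lafforgue and Yu \cite{dgly} in the coarse case. Pestov \cite{pestov} proved that $\Ur$ has no embedding of either kind into a superreflexive space. He used the Hrushovski--Solecki--Vershik theorem and an ultraproduct to make the embedding equivariant. The uniform case then rests on a theorem of Megrelishvili about representations of $\mathrm{Homeo}_+[0,1]$, and the coarse case on finding James trees in convex hulls of pieces of the image.

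Several other proofs are known, all of which yield more. Kalton \cite{kalton} excluded every reflexive target. His argument is short, and works on the infinite interlacing graphs with iterated weak limits, norming functionals and a Ramsey-type extraction; see \cite{BL,BSZ} for recent treatments. The expanders of Lafforgue \cite{lafforgue} and of Mendel and Naor \cite{MN14} give coarse obstructions of bounded geometry. The metric cotype inequality of Mendel and Naor \cite{MN08} gives obstructions on discrete tori, by Fourier analysis in $K$-convex spaces. Eskenazis, Mendel and Naor \cite{EMN} proved such an inequality with martingales instead. To reach a superreflexive target, their route passes through Pisier's renorming of power type \cite{pisier}, a barycentric inequality, and a martingale cotype inequality.

In this note we prove Pestov's theorem in full (Theorems \ref{th:uniform} and \ref{th:coarse}) by a count on a finite set. To each unit cube in a discrete torus we attach an integer: the depth of the deepest tree in the convex hull of its image. Each time the dimension of the cubes goes up by one, the mean of these integers goes up by a fixed amount, while James's theorem keeps them bounded. The count uses only the triangle inequality and the pigeonhole principle. It involves no limits, weak topology, linear functionals, Ramsey theory, martingales or renorming. For uniformly convex targets the note depends on no outside result.

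The closest earlier argument is that of \cite{EMN}. From it and from \cite{MN08} we take the tori, the passage through subcubes one coordinate at a time, and the subdivision of a long step into unit steps. Seeking the contradiction in James trees inside convex hulls is Pestov's idea, and the use of tree depth as a measure of convexity goes back to Enflo's renorming theorem \cite{enflo72}. What we believe to be new is that a deepest tree can take the place of a barycentre, after which the analytic inequalities are no longer needed.

\section{The Urysohn space and discrete tori}

Only one property of the Urysohn spaces will be used, and it is a part of their definition. Every finite metric space has an isometric copy in $\Ur$, and every finite metric space with integer distances has one in $\Ur_\Z$.

For positive integers $k$ and $n$, give $\Z_{2k}=\Z/2k\Z$ the path metric of a cycle of length $2k$, and give the \emph{torus} $\Z_{2k}^n$ the maximum $d$ of the coordinate distances. Let $e_1,\ldots,e_n$ be the standard generators. For each $j$, the torus is partitioned into the \emph{circles} $x+\Z e_j$, each of $2k$ points, and $d(x,x+ke_j)=k$. Define the \emph{cubes}
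\[
Q_0=\{0\},\qquad Q_j=Q_{j-1}\cup(e_j+Q_{j-1}),\quad 1\leq j\leq n.
\]
Thus $Q_j=\{0,1\}^j\times\{0\}^{n-j}$, and every point of $x+Q_j$ is within distance $1$ of $x$.

\section{Trees in normed spaces}

\begin{definition}
Let $E$ be a normed space and $\e>0$. An \emph{$\e$-tree of depth $0$} is a single vector, which is also its \emph{root}. An \emph{$\e$-tree of depth $h+1$} consists of two $\e$-trees of depth $h$, whose roots $u$ and $v$ satisfy $\norm{u-v}\geq\e$, together with the new root $(u+v)/2$.
\end{definition}

A translate of an $\e$-tree is an $\e$-tree, and an $\e$-tree contains $\e$-trees of all smaller depths.

A Banach space is \emph{superreflexive} if its ultrapowers are reflexive. We need the following half of James's characterization of such spaces.

\begin{theorem}[James \cite{james}; see also {\cite[Ch.~9]{fhhmpz}}]\label{th:james}
If $E$ is superreflexive, then for every $\e>0$ there is a positive integer $D$ such that the closed unit ball of $E$ contains no $\e$-tree of depth $D$.
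\end{theorem}

For completeness, here is the standard proof when $E$ is \emph{uniformly convex}. This means that for every $\e\in(0,2]$ there is a $\delta=\delta(\e)\in(0,1)$ such that $\norm{u},\norm{v}\leq1$ and $\norm{u-v}\geq\e$ imply $\norm{(u+v)/2}\leq1-\delta$.

\begin{proof}[Proof for uniformly convex $E$]
We may assume $\e\leq2$. The root of an $\e$-tree of depth $h$ in the unit ball has norm at most $r_h=(1-\delta)^h$. This follows by induction: if $\norm u,\norm v\leq r_h$ and $\norm{u-v}\geq\e$, apply uniform convexity to $u/r_h$ and $v/r_h$. Hence an $\e$-tree of depth $h+1$ in the unit ball forces $\e\leq 2r_h$, which is false for large $h$.
\end{proof}

The conclusion of Theorem \ref{th:james} survives a change to an equivalent norm. A reader who defines superreflexivity by the existence of an equivalent uniformly convex norm (cf.\ \cite{enflo72}) therefore has a complete proof above.

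\section{Averaging depths}

The next result is the whole of the nonlinear argument. It holds in every normed space.

\begin{theorem}\label{th:count}
Let $k$ and $D$ be positive integers, and let $n=2kD$. Suppose that a map $f$ from $\Z_{2k}^n$ to a normed space $E$ satisfies
\begin{equation}\label{eq:hyp}
\begin{aligned}
\norm{f(x)-f(y)}&\leq1\quad\text{whenever } d(x,y)\leq1,\\
\norm{f(x)-f(y)}&\geq3\quad\text{whenever } d(x,y)=k.
\end{aligned}
\end{equation}
Then the closed unit ball of $E$ contains a $(1/k)$-tree of depth $D$.
\end{theorem}

\begin{proof}
Suppose it does not. Below, ``tree'' means ``$(1/k)$-tree''. For $x\in\Z_{2k}^n$ and $0\leq j\leq n$, put
\[
C_j(x)=\conv f(x+Q_j),
\]
and let $h_j(x)$ be the greatest depth of a tree in $C_j(x)$. The set $C_j(x)$ lies in the closed ball of radius $1$ about $f(x)$, so $0\leq h_j(x)<D$. For $j\geq1$ it contains both $C_{j-1}(x)$ and $C_{j-1}(x+e_j)$, so
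\begin{equation}\label{eq:mono}
h_j(x)\geq h_{j-1}(x)\qquad\text{and}\qquad h_j(x)\geq h_{j-1}(x+e_j).
\end{equation}

We claim that \emph{for $1\leq j\leq n$, every circle $x+\Z e_j$ has a point at which $h_j>h_{j-1}$.} If this fails, write $x_t=x+te_j$. By \eqref{eq:mono},
\[
h_{j-1}(x_t)=h_j(x_t)\geq h_{j-1}(x_{t+1})\qquad\text{for all }t.
\]
Since $x_{2k}=x_0$, all these numbers have a common value $h$. For $t=0,\ldots,k$, choose a tree of depth $h$ in $C_{j-1}(x_t)$ and call its root $u_t$. As $\norm{u_t-f(x_t)}\leq1$, we have
\[
\norm{u_k-u_0}\geq\norm{f(x_k)-f(x_0)}-2\geq1.
\]
Hence $\norm{u_{t+1}-u_t}\geq1/k$ for some $t<k$. The trees rooted at $u_t$ and $u_{t+1}$ both lie in the convex set $C_j(x_t)$, and with the midpoint of their roots they form a tree of depth $h+1$ there. This contradicts $h_j(x_t)=h$ and proves the claim.

Thus the integer $h_j-h_{j-1}$ is non-negative everywhere, and is positive at one or more of the $2k$ points of each circle $x+\Z e_j$. Its mean over the torus is therefore at least $1/(2k)$. Summing over $j$, we find that the mean of $h_n$ is at least $n/(2k)=D$. But $h_n<D$ everywhere.
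\end{proof}

\section{No uniform embedding exists}

\begin{theorem}[Pestov \cite{pestov}]\label{th:uniform}
There is no uniform embedding of $\Ur$ into a superreflexive Banach space.
\end{theorem}

\begin{proof}
Let $\phi\colon\Ur\to E$ be a uniform embedding into a Banach space. Since $\phi^{-1}$ is uniformly continuous, after multiplying $\phi$ by a positive constant we have $\norm{\phi(x)-\phi(y)}\geq3$ whenever $d(x,y)\geq1$. Since $\phi$ is uniformly continuous, there is a positive integer $k$ with $\norm{\phi(x)-\phi(y)}\leq1$ whenever $d(x,y)\leq1/k$.

For every $n$, the restriction of $\phi$ to an isometric copy of $(\Z_{2k}^n,d/k)$ in $\Ur$ gives a map satisfying \eqref{eq:hyp}. By Theorem \ref{th:count}, the unit ball of $E$ contains $(1/k)$-trees of every depth. By Theorem \ref{th:james}, $E$ is not superreflexive.
\end{proof}

\section{No coarse embedding exists}

\begin{theorem}[Pestov \cite{pestov}]\label{th:coarse}
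Neither $\Ur$ nor $\Ur_\Z$ has a coarse embedding into a superreflexive Banach space.
\end{theorem}

\begin{proof}
Let $\phi$ be a map from either space into a Banach space $E$, satisfying \eqref{eq:coarse}. Multiply $\phi$, $\rho_1$ and $\rho_2$ by a positive constant so that $\rho_2(1)\leq1$, and choose a positive integer $k$ with $\rho_1(k)\geq3$. For every $n$, the restriction of $\phi$ to an isometric copy of $(\Z_{2k}^n,d)$ satisfies \eqref{eq:hyp}. As before, Theorems \ref{th:count} and \ref{th:james} show that $E$ is not superreflexive.
\end{proof}

\begin{remark}
Theorem \ref{th:uniform} holds, with the same proof, for the Urysohn space of diameter one, because each $(\Z_{2k}^n,d/k)$ has diameter one. Theorem \ref{th:coarse} holds for any space that contains the tori isometrically, for instance $c_0$ or a locally finite disjoint union of the tori.
\end{remark}

\begin{remark}
The obstruction is an explicit finite space. If $E$ is uniformly convex, then no map from $\Z_{2k}^{2kD}$ to $E$ satisfies \eqref{eq:hyp} once $D>1+\log(2k)/\delta(1/k)$. We make no claim of sharpness: for moduli of power type, \cite{EMN} gives a smaller dimension.
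\end{remark}

\section{Open questions}

(1) The tori cannot yield Kalton's theorem on reflexive targets, since every finite metric space embeds isometrically into the reflexive space $(\bigoplus_m\ell_\infty^m)_{\ell_2}$. Is there a count of a similar kind, on an infinite space, that does? Bounded $\e$-trees of infinite depth will not serve in the coarse case. Separable dual spaces contain none, and Sari \cite{sari} has embedded $c_0$ coarsely into a separable dual.

\smallskip

(2) The disjoint union of the tori does not have bounded geometry. Can the constructions of \cite{lafforgue,MN14} be replaced by an example of bounded geometry whose non-embeddability follows from counting trees?

\end{document}
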